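\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ls}{\lesssim}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Optimal decay of the full compressible Navier--Stokes equations\\ with an arbitrary bounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the full compressible Navier--Stokes (CNS) equations in $\R^3$ near the hydrostatic state of a potential force. The potential and its derivatives are only assumed bounded: they need not be small and need not decay. We prove that every such state with density bounded above and below is asymptotically stable. Small $H^3$ perturbations that belong to $L^q$, $1\le q<2$, decay like $t^{-a(q)}$, where $a(q)=\min\{\frac14,\frac34(\frac1q-\frac12)\}$. We also prove that this rate is optimal for every $q$. It cannot be improved by any factor tending to zero, for Baire generic data and generic small potentials vanishing at infinity. In particular, the optimal rate for integrable data is $t^{-1/4}$, and not the heat rate $t^{-3/4}$ known for small localized potentials. The upper bound comes from a hidden dissipation of the velocity across equipotential surfaces. The lower bound comes from a potential that focuses long sound waves onto a region of fixed size.
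\end{abstract}

\section{Introduction}

A viscous and heat-conducting gas in the field of a potential $\phi(x)$ is governed by the full CNS equations
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\rho_t+\dive(\rho u)=0,\\
\rho(u_t+u\cdot\na u)+\na p+\rho\na\phi=\mathcal Lu,\\
\rho c_v(\theta_t+u\cdot\na\theta)+\theta p_\theta\dive u=\kappa\Delta\theta+\Psi(u),
\end{array}\right.\qquad t>0,\ x\in\R^3,
\end{equation}
for the density $\rho$, the velocity $u$ and the temperature $\theta$. Here
\[
\mathcal L=\mu\Delta+(\mu+\lambda)\na\dive,\qquad \Psi(u)=\tfrac\mu2|\na u+\na^Tu|^2+\lambda(\dive u)^2,
\]
with constants $\mu,\kappa>0$ and $2\mu+3\lambda\ge0$. The pressure $p$, the internal energy $e$ and the entropy $s$ are smooth functions of $(\rho,\theta)\in(0,\infty)^2$ such that
\[
\theta\,ds=de+p\,d(1/\rho),\qquad p_\rho>0,\qquad c_v:=e_\theta>0 .
\]
Given reference values $\rho_\infty,\theta_\infty>0$, the hydrostatic state $(\rho^*(x),0,\theta_\infty)$ is defined by
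\begin{equation}\label{hydro}
\int_{\rho_\infty}^{\rho^*(x)}\frac{p_\rho(\varrho,\theta_\infty)}{\varrho}\,d\varrho+\phi(x)=0 .
\end{equation}
We call $\phi$ \emph{admissible} if \eqref{hydro} is solvable and, for some finite $M$,
\begin{equation}\label{adm}
\|\phi\|_{C^4}\le M,\qquad M^{-1}\le\rho^*\le M .
\end{equation}
For the ideal gas $\rho^*$ is an exponential of $\phi$, so every $\phi$ with bounded $C^4$ norm is admissible. We write
\[
U=(n,u,\vt)=(\rho-\rho^*,u,\theta-\theta_\infty),\qquad U|_{t=0}=U_0,
\]
and ask how fast $U$ tends to zero. We first recall what is known.

\textbf{Results without external force.}
Matsumura and Nishida \cite{MN79,MN80} constructed global solutions near a constant state and proved that $\|U(t)\|_{L^2}\ls t^{-3/4}$ for integrable data. For data in $L^q$ the rate is that of the heat equation, $t^{-\frac32(\frac1q-\frac12)}$. Refinements can be found in \cite{GW,HZ,Po}.

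\textbf{Results with potential force.}
Stability for small localized potentials was proved in \cite{MN83}. Deckelnick \cite{De} obtained the rate $t^{-1/4}$ in $L^\infty$, and Shibata and Tanaka \cite{ST} came arbitrarily close to $t^{-1/2}$ for data in $L^{6/5}$. The heat rate for $U$ and $\na U$ was reached in \cite{DLUY,DUYZ}. Gao, Li and Yao \cite{GLY}, whose paper is our starting point, studied the higher derivatives for \eqref{ns} under the assumption
\[
\sum_{k\le4}\|(1+|x|)^k\na^k\phi\|_{L^2\cap L^\infty}\ll1 .
\]
For barotropic flows, Deguchi \cite{Dg} and Ni, Wang and Zhang \cite{NWZ} replaced the weights by smallness in homogeneous Besov spaces and again found the heat rate. In all these works the force is small and decays at infinity, and it is treated as a perturbation of the constant coefficient problem.

For large potentials, stability in bounded domains goes back to Matsumura and Padula \cite{MP}; see \cite{SX} for exponential rates. In the whole space, global barotropic solutions of small energy are constructed in \cite{LM,LZZ}. We know of no decay rate in $\R^3$ for general bounded potentials.

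Two questions therefore arise. Is there a decay rate that holds for every potential? Is it the heat rate? We show that the answers are yes and no, and we determine the rate. Put
\begin{equation}\label{aq}
a(q)=\min\Big\{\frac14,\ \frac34\Big(\frac1q-\frac12\Big)\Big\},\qquad 1\le q<2 .
\end{equation}

\begin{theo}\label{thm1}
Let $\phi$ satisfy \eqref{adm}. There are $\delta,C>0$, depending only on $M$ and the fluid, such that if $\|U_0\|_{H^3}\le\delta$, then \eqref{ns} has a unique global solution with $U\in C([0,\infty);H^3)$ and $(u,\vt)\in L^2_{\rm loc}([0,\infty);H^4)$. For all $t\ge0$,
\begin{equation}\label{stab}
\sup_{\tau\ge t}\|U(\tau)\|_{H^3}^2+\int_t^\infty\big(\|\na(u,\theta)\|_{L^2}^2+\|u\cdot\na\phi\|_{L^2}^2\big)d\tau\le C\|U(t)\|_{H^3}^2,
\end{equation}
and $\|U(t)\|_{H^3}\to0$ as $t\to\infty$. If in addition $U_0\in L^q$ for some $1\le q<2$, then there is $C_0$ such that
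\begin{equation}\label{decay}
\|(\rho-\rho^*,u,\theta-\theta_\infty)(t)\|_{H^3}\le C_0(1+t)^{-a(q)} .
\end{equation}
\end{theo}

Let $C_0^k$ be the space of $C^k$ functions that vanish at infinity together with their derivatives up to order $k$.

\begin{theo}\label{thm2}
Let $1\le q<2$ and $k\ge4$, and let $\omega$ be any positive function with $\omega(t)\to\infty$ as $t\to\infty$. For small $\delta_1>0$ consider the complete metric space
\[
\mathcal Z=\big\{(\phi,U_0)\in C_0^k\times(H^3\cap L^q):\ \|\phi\|_{C^k}\le\delta_1,\ \|U_0\|_{H^3\cap L^q}\le\delta_1\big\}.
\]
For all $(\phi,U_0)$ in a residual, hence dense, subset of $\mathcal Z$, the solution of \eqref{ns} satisfies
\[
\limsup_{t\to\infty}\ \omega(t)\,t^{a(q)}\|U(t)\|_{L^2}=\infty .
\]
\end{theo}

\begin{rema}
The optimal exponent is thus exactly half of the heat exponent for $\frac65\le q<2$, and it equals $\frac14$ for $1\le q\le\frac65$. The loss is not caused by the size of the force. The potentials in Theorem \ref{thm2} are arbitrarily small and tend to zero at infinity. Hence the quantitative decay assumptions on $\phi$ in the works above cannot simply be dropped.
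\end{rema}

\begin{rema}
Theorem \ref{thm1} covers periodic and Newtonian-type potentials of any size, and its $L^q$ norm need not be small. Theorem \ref{thm2} concerns the class of all potentials and the norm in \eqref{decay}. It does not exclude faster decay for a particular potential or for individual derivatives.
\end{rema}

\textbf{We now describe the proofs.}
Global existence follows from the relative entropy and a high-frequency damping estimate, as in the stability theory of viscous shocks \cite{Zu}. The obstacle to decay is the term $u\cdot\na\rho^*$. When $\na\phi$ does not decay, Hardy's inequality no longer bounds it by $\na u$. We prove that it is dissipated nevertheless. To do so we symmetrize the system by entropy variables \cite{KS}, prove a uniform resolvent estimate, and convert it into a space-time estimate as in Kato's theory of smooth perturbations \cite{Ka}. The exponent $\frac14$ then comes from the decay of time derivatives, in the spirit of \cite{De}.

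The same dissipation drives the counterexample. It makes a weak, finely layered potential act as a system of walls along which the gas can slide. We shape these walls into an acoustic horn, which guides a sound wave of length $L$ for a time of order $L^2$. Near the tip, viscosity locks adjacent thin layers together and passes the motion down to a fixed scale. A wave of unit energy then produces a velocity of order $L^{-1/2}\sim t^{-1/4}$ in a region of fixed size. By duality, a velocity concentrated in that region decays no faster than $t^{-1/4}$.

\textbf{Notation.} We write $\|\cdot\|$ for the $L^2(\R^3)$ norm and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The constants in $\ls$ and $\sim$ depend only on the fluid, $M$, $q$ and fixed cutoff functions. A star denotes evaluation at $(\rho^*,\theta_\infty)$.

Section \ref{s2} collects two tools. Theorem \ref{thm1} is proved in Section \ref{s3} and Theorem \ref{thm2} in Section \ref{s4}.

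\section{Preliminary}\label{s2}

The following norm measures low frequencies in $\dot H^1$ and high frequencies in $L^2$:
\begin{equation}\label{star}
\|f\|_*^2:=\big\||\xi|\langle\xi\rangle^{-1}\widehat f\,\big\|^2=\min_{f=f_1+f_2}\big(\|\na f_1\|^2+\|f_2\|^2\big).
\end{equation}

\begin{lemm}\label{interp}
We have $\|f\|_{L^6+L^2}\ls\|f\|_*$, $\ |\int f\dive v|\ls\|f\|_*\|v\|_{H^1}$, and
\[
\|\na f\|\ls\|f\|_*^{2/3}\|f\|_{H^3}^{1/3},\qquad \|f\|_{W^{1,3}}+\|f\|_{L^\infty}\ls\|f\|_*^{1/2}\|f\|_{H^3}^{1/2}.
\]
\end{lemm}
\begin{proof}
All bounds except the one in $L^\infty$ follow from Sobolev's embedding and H\"older's inequality in $\xi$. For that one, optimize $\|\widehat f\|_{L^1}\ls A^{3/2}\|f\|_*+A^{-3/2}\|f\|_{H^3}$ over $A\ge1$.
\end{proof}

We also use Hardy's inequality $\||x|^{-1}f\|\le2\|\na f\|$ and the following classical result of J.-L. Lions; see \cite[Chapters XVII--XVIII]{DL}.

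\begin{lemm}\label{lions}
Let $\cV\subset\cH$ be Hilbert spaces with dense and continuous embedding. Let $b$ be a bounded sesquilinear form on $\cV$ with ${\rm Re}\,b(V,V)\ge0$ and ${\rm Re}\,b(V,V)+\|V\|_\cH^2\gtrsim\|V\|_\cV^2$. Then
\begin{equation}\label{abs}
\langle V_t,Y\rangle_\cH+b(V,Y)=(F,Y)\qquad\text{for all }Y\in\cV
\end{equation}
defines for $F=0$ an analytic contraction semigroup $S(t)$, and $S(1),S(1)^*$ map $\cH$ boundedly into $\cV$. For $V(0)\in\cH$ and $F\in L^1_t\cH+L^2_t\cV'$ there is a unique solution in $C_t\cH\cap L^2_t\cV$ on finite intervals. It satisfies Duhamel's formula and the energy identity.
\end{lemm}

\section{Decay of the full CNS equations with a bounded potential}\label{s3}

By \eqref{hydro}, the perturbation solves
\begin{equation}\label{pert}
\left\{\begin{array}{l}
n_t+u\cdot\na n+\rho\dive u=-u\cdot\na\rho^*,\\[2pt]
u_t+u\cdot\na u+\frac{p_\rho}\rho\na n+\frac{p_\theta}\rho\na\vt-\frac1\rho\mathcal Lu=\big(\frac{p^*_\rho}{\rho^*}-\frac{p_\rho}\rho\big)\na\rho^*,\\[2pt]
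\vt_t+u\cdot\na\vt+\frac{\theta p_\theta}{\rho c_v}\dive u-\frac\kappa{\rho c_v}\Delta\vt=\frac{\Psi(u)}{\rho c_v}.
\end{array}\right.
\end{equation}
The coefficients are smooth functions of $U$ and $\rho^*$, and $\|\rho^*\|_{C^4}\ls1$. The standard local theory \cite{MN80} therefore applies. Small $H^3$ data give a solution in the class of Theorem \ref{thm1} on a fixed time interval, and the $L^2$ estimate for differences gives uniqueness among small solutions in $L^\infty_tH^3$.

Let $g=e-\theta s+p/\rho$. Then $dp=\rho\,dg+\rho s\,d\theta$ and $g_\rho=p_\rho/\rho>0$. So $p=P(g,\theta)$ for a smooth function $P$, and
\[
R:=(\rho,\rho s)=\na P .
\]
The Hessian $H=\na^2P$ is positive definite, because
\[
d\rho\,dg+d(\rho s)\,d\theta=\frac{p_\rho}\rho\,d\rho^2+\frac{\rho c_v}\theta\,d\theta^2 .
\]
Relation \eqref{hydro} says that $g^*+\phi$ is constant. With $z=(w,\vt)=(g-g^*,\theta-\theta_\infty)$ and $e_2=(0,1)$, system \eqref{ns} becomes
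\begin{equation}\label{ent}
R_t+\dive(Ru)=\frac{\kappa\Delta\vt+\Psi}{\theta}\,e_2,\qquad
(\rho u)_t+\dive(\rho u\otimes u)+R\cdot\na z=\mathcal Lu .
\end{equation}
Here $\dive(Ru)=(\dive(R_iu))_{i=1,2}$ and $R\cdot\na z=\sum_iR_i\na z_i$.

\subsection{Energy estimates}

\begin{lemm}\label{global}
If $\delta$ is small, the solution is global. For $t\ge t_0\ge0$,
\begin{gather}
\|U(t)\|^2+\int_{t_0}^t\|\na(u,\vt)\|^2d\tau\ls\|U(t_0)\|^2,\label{e0}\\
\|U(t)\|_{H^3}\ls e^{-(t-t_0)/C}\|U(t_0)\|_{H^3}+\|U(t_0)\|.\label{e3}
\end{gather}
\end{lemm}
\begin{proof}
By continuation it suffices to prove the estimates while $\|U\|_{H^3}$ is small. The relative entropy
\[
\cE_0=\int\Big(\frac12\rho|u|^2+z\cdot R-(p-p^*)\Big)dx
\]
is comparable to $\|U\|^2$ by Taylor's formula. Since $\pa_t(z\cdot R-p)=z\cdot R_t$, testing \eqref{ent} with $(z,u)$ gives
\[
\frac d{dt}\cE_0+\theta_\infty\int\Big(\frac{\Psi(u)}\theta+\frac{\kappa|\na\theta|^2}{\theta^2}\Big)dx=0 .
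\]
As $\Psi\ge0$ and $\int\Psi\ge\mu\|\na u\|^2$, this proves \eqref{e0}.

Put $\mathsf N=\|n\|_{H^3}$ and $\mathsf P=\|(u,\vt)\|_{H^4}$. Each coefficient $k$ in \eqref{pert} is the sum of a bounded function in $C^4$ and a bounded function in $H^3$. Hence $\|\na k\|_{L^\infty}\ls1$ and $\|[\pa^\alpha,k]f\|\ls\|f\|_{H^{|\alpha|-1}}$ for $1\le|\alpha|\le3$.

Apply $\pa^\alpha$, $|\alpha|=3$, to \eqref{pert} and test with $(p_\rho\rho^{-2}\pa^\alpha n,\pa^\alpha u,\pa^\alpha\vt)$. The two terms containing $\na\pa^\alpha n\cdot\pa^\alpha u$ and $\pa^\alpha n\dive\pa^\alpha u$ cancel up to a derivative of a coefficient. The transport terms, $\Psi$ and the time derivative of the weight give cubic terms; here we use $\|(n_t,\vt_t)\|_{L^\infty}\ls\mathsf P$. Every other remainder has a factor bounded by $\|(u,\vt)\|_{H^3}$. Thus, with $\cE_1\sim\|\na^3U\|^2$,
\[
\frac d{dt}\cE_1+C^{-1}\|\na^4(u,\vt)\|^2\ls(\mathsf N+\mathsf P)\|(u,\vt)\|_{H^3}+\|U\|_{H^3}(\mathsf N^2+\mathsf P^2).
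\]
Next let $\cE_2=\sum_{|\alpha|=2}\int\pa^\alpha u\cdot\na\pa^\alpha n$. The second equation and the bound $\|n_t\|_{H^2}\ls\|u\|_{H^3}$ give
\[
\frac d{dt}\cE_2+C^{-1}\|\na^3n\|^2\ls\mathsf P^2+\|n\|_{H^2}^2 .
\]
For small $\epsilon$ the functional $\cE_3=\cE_0+\cE_1+\epsilon\cE_2$ is comparable to $\|U\|_{H^3}^2$. We interpolate $\|(u,\vt)\|_{H^3}$ and $\|n\|_{H^2}$ between the top norms and $L^2$, and find
\[
\frac d{dt}\cE_3+C^{-1}(\mathsf N^2+\mathsf P^2)\ls\|U\|^2 .
\]
Gronwall's inequality and \eqref{e0} give \eqref{e3}.
\end{proof}

\subsection{Decay of the linearized system}

With $\kappa'=\kappa/\theta_\infty$, the linearization of \eqref{ent} for $V=(z,u)$ is
\begin{equation}\label{lin}
H^*z_t+\dive(R^*u)-\kappa'\Delta\vt\,e_2=F_z,\qquad \rho^*u_t+R^*\cdot\na z-\mathcal Lu=F_u .
\end{equation}
Let $\cH$ be $L^2$ with the inner product $\langle V,Y\rangle=\int(H^*z\cdot\bar z'+\rho^*u\cdot\bar u')$, where $Y=(z',u')$. Let $\cV=\{V\in\cH:(u,\vt)\in H^1\}$. Then \eqref{lin} is \eqref{abs} for
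\[
b(V,Y)=\int\Big(\bar z'\cdot\dive(R^*u)-z\cdot\dive(R^*\bar u')+\kappa'\na\vt\cdot\na\bar\vt'+\mu\na u:\na\bar u'+(\mu+\lambda)\dive u\dive\bar u'\Big),
\]
and Lemma \ref{lions} applies. If $\mathcal J(z,u)=(z,-u)$, then $S(t)^*=\mathcal JS(t)\mathcal J$.

We define the dissipation norm on $\cV$ by
\[
\|V\|_X^2=\|w\|_*^2+\|\na(u,\vt)\|^2+\|u\cdot\na\phi\|^2,
\]
and let $X'$ be the dual space. Note that $\|V\|_*\ls\|V\|_X\ls\|V\|_\cV$. We regard $R^*$ as a smooth function of $\phi$. Then
\begin{equation}\label{divR}
\dive(R^*u)=R^*\dive u+(u\cdot\na\phi)\,\pa_\phi R^*,\qquad -\pa_\phi\rho^*=H^*_{11}\sim1 .
\end{equation}
Together with Lemma \ref{interp}, this gives
\begin{equation}\label{bX}
\|\dive(R^*u)\|\ls\|V\|_X,\qquad |b(V,Y)|\ls\|V\|_X\|Y\|_\cV .
\end{equation}

The energy identity controls only $\na(u,\vt)$. The next proposition recovers the whole $X$ norm.

\begin{prop}\label{smooth}
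On any time interval, with a constant independent of its length, the solution of \eqref{lin} with initial value $V_0$ and source $F=F_1+F_2$ satisfies
\[
\|V\|_{L^\infty_tL^2}+\|V\|_{L^2_tX}\ls\|V_0\|+\|F_1\|_{L^1_tL^2}+\|F_2\|_{L^2_tX'} .
\]
\end{prop}
\begin{proof}
We first show that if ${\rm Re}\,\gamma>0$ and $\gamma\langle V,Y\rangle+b(V,Y)=(F,Y)$ for all $Y\in\cV$, then
\begin{equation}\label{res}
\|V\|_X\ls\|F\|_{X'} .
\end{equation}
Write $\mathsf f=\|F\|_{X'}$, $\mathsf x=\|V\|_X$, $\mathcal D=\|\na(u,\vt)\|$ and $\mathsf k=|\gamma|\|V\|$. Take $Y=V$. The real part and the modulus give, by Lemma \ref{interp},
\begin{equation}\label{r1}
\mathcal D^2\ls\mathsf{fx},\qquad |\gamma|\|V\|^2\ls(\|w\|_*+\mathcal D)(\|V\|+\mathcal D)+\mathsf{fx}.
\end{equation}
If $|\gamma|\ge\gamma_0$ with $\gamma_0$ large, then $\|w\|_*\ls\|V\|$ implies $\mathsf x^2\ls\|V\|^2+\mathcal D^2\ls\mathsf{fx}$, which is \eqref{res}.

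Let $|\gamma|\le\gamma_0$. Multiplying the second inequality in \eqref{r1} by $|\gamma|$, we get
\begin{equation}\label{r2}
\mathsf k^2\ls\|w\|_*^2+\mathsf{fx}.
\end{equation}
Now take $Y=(0,u')$ with $\rho^*u'=\na(1-\Delta)^{-1}w$. Then $\|u'\|_{H^1}\ls\|w\|_*$ and $-\int w\dive(\rho^*\bar u')=\|w\|_*^2$. Moreover,
\[
|\gamma\langle V,Y\rangle|=\Big|\gamma\int\dive u\,(1-\Delta)^{-1}\bar w\Big|\ls\mathcal D\mathsf k .
\]
The other terms are $O((\mathcal D+\mathsf f)\|w\|_*)$. Hence $\|w\|_*^2\ls\mathcal D\mathsf k+\mathcal D^2+\mathsf f^2$. With \eqref{r1} and \eqref{r2}, this yields
\[
\mathsf k^2+\|w\|_*^2\ls\mathsf{fx}+\mathsf f^2 .
\]
Finally, test with $Y=((w',0),0)$, $w'\in L^2$, for which $\|Y\|_X\ls\|w'\|$. This gives $\|\dive(\rho^*u)\|\ls\mathsf k+\mathsf f$, and so $\|u\cdot\na\phi\|\ls\mathsf k+\mathsf f+\mathcal D$ by \eqref{divR}. Altogether $\mathsf x^2\ls\mathsf{fx}+\mathsf f^2$, which proves \eqref{res}.

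Suppose $V_0=0$ and $F_1=0$. Extend $F_2$ by zero, apply \eqref{res} to the Laplace transform, use Plancherel's theorem and let ${\rm Re}\,\gamma\downarrow0$. We obtain $\|V\|_{L^2_tX}\ls\|F_2\|_{L^2_tX'}$. The energy identity then gives $\|V\|_{L^\infty_tL^2}\ls\|F_2\|_{L^2_tX'}$. The dual of this last estimate is $\|S(t)^*Y\|_{L^2_tX}\ls\|Y\|$. Conjugation by $\mathcal J$ gives the same bound for $S(t)$, which treats $V_0$. Minkowski's inequality treats $F_1$.
\end{proof}

\begin{lemm}\label{lindecay}
For $t\ge2$ and $1\le q<2$,
\[
\|S(t)F\|\ls t^{-1/4}\|F\|_{X'},\qquad \|S(t)V_0\|\ls t^{-a(q)}\|V_0\|_{L^q\cap L^2}.
\]
Moreover, $\|S(t)V_0\|\to0$ for every $V_0\in L^2$.
\end{lemm}
\begin{proof}
Let $V(t)=S(t)V_0$. By \eqref{bX},
\[
|\langle V_t(t+1),Y\rangle|=|b(V(t),S(1)^*Y)|\ls\|V(t)\|_X\|Y\| .
\]
So Proposition \ref{smooth} gives $\int_1^\infty\|V_t\|^2dt\ls\|V_0\|^2$. Since $V_t$ also solves the homogeneous equation, $\|V_t\|_\cH$ is nonincreasing. Therefore $\|V_t(t)\|\ls t^{-1/2}\|V_0\|$ for $t\ge2$. Applying Proposition \ref{smooth} to both $V$ and $V_t$, we find
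\[
\|V(t)\|_X^2\le2\|V\|_{L^2(t,\infty;X)}\|V_t\|_{L^2(t,\infty;X)}\ls\|V(t)\|\,\|V_t(t)\|\ls t^{-1/2}\|V_0\|^2 .
\]
The first assertion follows by duality. By Lemma \ref{interp} we have $L^{6/5}\cap L^2\subset X'$. This gives the second assertion for $q\le\frac65$, and the last one by density.

For $q>\frac65$, normalize $\|V_0\|_{L^q\cap L^2}=1$ and split $V_0$ at the height $h=t^{-3/(4q)}$. The part where $|V_0|>h$ has $L^{6/5}\cap L^2$ norm $\ls h^{1-5q/6}$. The rest has $L^2$ norm $\le h^{1-q/2}$. It remains to note that $t^{-1/4}h^{1-5q/6}=h^{1-q/2}=t^{-a(q)}$.
\end{proof}

\subsection{Decay of the nonlinear system}

For the solution of Lemma \ref{global}, define $V=(\tilde z,\tilde u)$, $\tilde z=(\tilde w,\tilde\vt)$, by
\[
H^*\tilde z=R-R^*,\qquad \rho^*\tilde u=\rho u .
\]
Then $|V|\sim|U|$ and $\|V\|_{H^3}\sim\|U\|_{H^3}$. The difference $(z,u)-V$ is a smooth function of $(\rho^*,V)$ that vanishes to second order at $V=0$. By \eqref{ent}, $V$ solves \eqref{lin} with the source $N=(N_1e_2,N_2)$, where
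\begin{align*}
N_1&=\dive\Big((s^*-s)\rho u+\frac\kappa\theta\na\vt-\kappa'\na\tilde\vt\Big)+\frac{\kappa|\na\vt|^2}{\theta^2}+\frac{\Psi(u)}\theta,\\
N_2&=-\dive(\rho u\otimes u)+\mathcal L(u-\tilde u)-(R-R^*)\cdot\na z+R^*\cdot\na(\tilde z-z).
\end{align*}

\begin{lemm}\label{nonl}
We have $\|N\|_{X'}\ls\|V\|_X^{7/6}\|V\|_{H^3}^{5/6}\ls\|V\|_X\|V\|_{H^3}$.
\end{lemm}
\begin{proof}
Put $\mathsf q=(\|V\|_{W^{1,3}}+\|V\|_{L^\infty})\|\na V\|$. Since $\||V|^2\|\ls\|V\|_{L^3}\|\na V\|$, we have $\|(z,u)-V\|_{H^1}\ls\mathsf q$. In particular $\|\na(z,u)\|\ls\|\na V\|$, and likewise $\|\na(z,u)\|_{L^3}\ls\|V\|_{W^{1,3}}$.

It follows that the terms in divergence form, including $\mathcal L(u-\tilde u)$, have fluxes of size $O(\mathsf q)$ in $L^2$. The last two terms of $N_1$ and the term $(R-R^*)\cdot\na z$ are $O(\mathsf q)$ in $L^{6/5}$. All these terms are paired with $\vt'$ or $u'$, whose gradients are bounded by $\|Y\|_X$. The remaining term needs the hidden dissipation: by \eqref{bX},
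\[
\Big|\int u'\cdot\big(R^*\cdot\na(\tilde z-z)\big)\Big|\le\|\tilde z-z\|\,\|\dive(R^*u')\|\ls\mathsf q\|Y\|_X .
\]
Thus $\|N\|_{X'}\ls\mathsf q$, and Lemma \ref{interp} completes the proof.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{thm1}.}
Let $\cE(t)=\|U(t)\|_{H^3}$. By \eqref{e3}, $\cE(t)\ls\cE(t_0)\ls\delta$ for $t\ge t_0$. Apply Proposition \ref{smooth} on finite intervals and absorb $N$ by Lemma \ref{nonl}. This gives $\|V\|_{L^2(t_0,\infty;X)}\ls\cE(t_0)$. With Lemma \ref{global}, it proves \eqref{stab}. By Lemma \ref{nonl} and H\"older's inequality it also gives
\[
\|N\|_{L^2(t_0,\infty;X')}\ls\cE(t_0)^2,\qquad \|N\|_{L^1(t_0,2t_0;X')}\ls t_0^{5/12}\cE(t_0)^2 .
\]
Let $t\ge32$ and $t/2\le t'\le t$. Split Duhamel's integral at the time $t^{4/7}\le t/4$. Use Lemma \ref{lindecay} before this time and Proposition \ref{smooth} after it. We obtain
\begin{equation}\label{duh}
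\|V(t')-S(t')V_0\|\ls\Sigma(t):=t^{-1/4}\Big(\cE(0)^2+\sum_{1\le2^j\le t^{4/7}}2^{5j/12}\cE(2^j)^2\Big)+\cE(t^{4/7})^2 .
\end{equation}
Hence, by \eqref{e3},
\begin{equation}\label{rec}
\cE(t)\ls e^{-t/C}\cE(0)+\|S(t/2)V_0\|+\Sigma(t).
\end{equation}

The bound $\cE\ls\delta$ gives $\Sigma(t)\ls t^{-1/84}+\cE(t^{4/7})^2$. So $\limsup\cE\ls(\limsup\cE)^2$, and $\cE(t)\to0$ because $\delta$ is small.

Now let $U_0\in L^q$ and write $a=a(q)$. With $b_0=\min\{a,\frac1{84}\}$ we have
\[
\cE(t)\le C_1t^{-b_0}+C\cE(t^{4/7})^2,
\]
where $C_1$ depends on the data. Choose $t_0\ge32$ so that $C_1t_0^{-b_0/2}\le1/(4C)$ and $\cE\le1/(4C)$ on $[t_0^{4/7},t_0]$. Then choose $0<b\le b_0/2$ with $t_0^b\le2$. The inequality $\cE(t)\le t^{-b}/(2C)$ holds on $[t_0^{4/7},t_0]$. Since $\frac87>1$, it propagates to $[t_0,t_0^{7/4}]$, and by induction to all later times.

To improve the exponent, note that $\frac5{12}<\frac7{16}$ and $(t^{4/7})^{7/16}=t^{1/4}$. Therefore
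\begin{equation}\label{gain}
\cE(\tau)\le A(1+\tau)^{-b}\ \text{ on }[0,t]\quad\Longrightarrow\quad\Sigma(t)\ls A^2\big(t^{-1/4}+t^{-8b/7}\big).
\end{equation}
By \eqref{rec}, a decay exponent $b$ improves to $\min\{a,8b/7\}$. Finitely many steps give \eqref{decay}. \qed

\medskip
We record one more consequence. By \eqref{rec} and \eqref{gain}, the continuous function $A(t)=\sup_{\tau\le t}(1+\tau)^a\cE(\tau)$ satisfies $A\ls\|U_0\|_{H^3\cap L^q}+A^2$. If $\|U_0\|_{H^3\cap L^q}$ is small, it follows that $A\ls\|U_0\|_{H^3\cap L^q}$. Then \eqref{duh} gives
\begin{equation}\label{quad}
\|V(t)-S(t)V_0\|\ls\|U_0\|^2_{H^3\cap L^q}\,t^{-a(q)},\qquad t\ge32 .
\end{equation}

\section{Optimality of the decay rate}\label{s4}

The main step concerns the linearized system.

\begin{prop}\label{slow}
Let $1\le q<2$, $k\ge4$ and $\epsilon_1>0$. There is $c_*>0$ with the following property. For arbitrarily large times $t_*$ there exist $\phi,v_0\in C_c^\infty(\R^3)$ such that $\|\phi\|_{C^k}\le\epsilon_1$, $\|v_0\|_{H^3\cap L^q}=1$, and the semigroup associated with $\phi$ satisfies
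\[
\|S(t_*)(0,v_0)\|\ge c_*t_*^{-a(q)} .
\]
\end{prop}

All potentials below are small in $C^4$, so the constants of Section \ref{s3} are uniform.

\subsection{Construction of the potential}

Fix $\nu=\frac1{20}$. The free parameters are a small $\ve>0$, a large length $d\ge d_0(\ve)$, and a ratio $\Lambda\ge4$. Implicit constants do not depend on them. The symbol $o(1)$ denotes a quantity that tends to zero as $d\to\infty$, for fixed $\ve$ and uniformly in $\Lambda$. Set
\begin{gather*}
\ell=\Lambda d,\qquad K=\ve^{-2}\Lambda^{3\nu},\qquad B=\ve^3d^{3/2}\Lambda^{3/2-4\nu},\\
L=d^2\Lambda^{2-2\nu},\qquad T=\ve^2L^2,\qquad E=L/B^2 .
\end{gather*}
Here $B$ will be the width of the throat of the horn. The sound wave will have length $L$, travel time $T$ and energy of order $E$. For large $d$,
\begin{equation}\label{scales}
K\ell=o(1)B,\qquad L^{2/3}\le B\le L^{3/4},\qquad d\le L^{1/2},\qquad K^2/\ell=\ve^2E .
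\end{equation}

We use the cylindrical coordinates $r=(x_1^2+x_2^2)^{1/2}$ and $y=x_3$. Choose positive smooth functions $W,m,h$ of $y>0$ such that
\[
\begin{array}{lll}
W\sim y\ \ (y\le2B),&W=B(1+y/L)\ \ (y\ge2B),\\[2pt]
m\sim K(y/\ell)^{3/2-\nu}\ \ (y\le\ell),\quad&m\sim K\ell/y\ \ (\ell\le y\le K\ell),\quad&m=1\ \ (y\ge K\ell),\\[2pt]
h\sim(y/\ell)^{3/2-4\nu}\ \ (y\le\ell),&h\text{ constant}\ \ (y\ge\ell),&h\le m/8\ \ (y\ge d).
\end{array}
\]
We also require $|y^jW^{(j)}|\le C_jW$ for all $j$, and the same for $m$ and $h$. Such functions are obtained by smoothing the corners of the power laws. For $y\le\ell$,
\begin{equation}\label{mh}
\frac{m^2}{y^3}\sim\frac{\ve^2}{B^2}\Big(\frac yd\Big)^{-2\nu},\qquad \frac hm\sim\ve^2\Big(\frac yd\Big)^{-3\nu}.
\end{equation}
The upper bound for $m^2/y^3$ remains true for $y\ge\ell$. Define
\[
\sigma=\frac r{W(y)},\qquad \zeta=m(y)(\sigma-1),\qquad \eta(y)=\frac{y^{1/2}}{W(y)}\Big(\frac yd\Big)^{\nu/4}.
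\]
Everything below is supported in
\[
\Omega=\{d/4\le y\le4L^2,\ 1/8\le\sigma\le3\}.
\]
Put $W_*=\min\{W,L\}$. On $\Omega$ we have, by \eqref{scales},
\begin{equation}\label{eta}
|x|\sim y\ls W_*^2,\qquad \eta\ls d^{-1/4},\qquad \eta^2\ls L^\nu y/W^2 .
\end{equation}

Let $\beta=\zeta_y/\zeta_r$. The vectors $\bn=e_r+\beta e_3$ and $\bt=e_3-\beta e_r$ are normal and tangent to the level sets of $\zeta$. On $\Omega$ we have $|\beta|\ls W/y\ls1$ and $|\beta_r|\ls1/y$. Every axisymmetric function $Q$ satisfies
\begin{equation}\label{grad}
\na Q=Q_r\,\bn+(\pa_\bt Q)\,e_3,\qquad \pa_\bt=\pa_y-\beta\pa_r .
\end{equation}

Take $0\le\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}y)=1$, and let $y_j=2^jd$. The potential is
\begin{equation}\label{phi}
\phi=\sum_{d\le y_j\le2L^2}\eta(y_j)\,\chi(y/y_j)\,\chi_j^\sharp(\sigma)\cos(k_j\zeta).
\end{equation}
If $y_j<2K\ell$, the cutoff $\chi_j^\sharp$ equals $1$ on $[\frac34,\frac54]$ and is supported in $(\frac12,\frac32)$. Otherwise it equals $1$ on $[\frac14,2]$ and is supported in $(\frac18,3)$. We choose $k_j\sim W(y_j)/m(y_j)$ so that consecutive values differ by a factor of at least $2$. For this it suffices to multiply every second value by a large fixed constant.

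Each phase $k_j\zeta$ is affine in $r$, with slope $\sim1$ on the support of its term. Its derivatives of positive order are bounded there, and $\pa_\bt\zeta=0$. Hence
\begin{equation}\label{phib}
|\na^i\phi|\le C_i\eta\ \ (i\ge0),\qquad |\pa_\bt\phi|\ls\eta/y .
\end{equation}
In particular $\|\phi\|_{C^k}\le C_kd^{-1/4}$. Define the core of the layered region by
\[
\mathcal C=\{d\le y\le L^2,\ |\sigma-1|\le\tfrac14\}\cup\{B\le y\le L^2,\ \tfrac14\le\sigma\le2\}.
\]

\begin{lemm}\label{tools}
Let $A$ be supported in $\Omega$, and put $A^\sharp=\sum_{i\le2}W_*^i|\pa_r^iA|$. Then
\begin{gather}
\Big|\int Av\Big|\ls\|yA\|\,\|v\|_*,\label{hardy}\\
\Big|\int\phi Av\Big|+\Big|\int y(\pa_\bt\phi)Av\Big|\ls\|\eta A^\sharp\|\,\|v\|_*,\label{osc}\\
\|\eta\,u\cdot\bn\|_{L^2(\mathcal C)}\ls\|u\cdot\na\phi\|+\|\na u\| .\label{wall}
\end{gather}
\end{lemm}
\begin{proof}
Split $v=v_1+v_2$ as in \eqref{star}. In \eqref{hardy} and \eqref{osc}, the contribution of $v_2$ is bounded by the Cauchy--Schwarz inequality. For $v_1$, estimate \eqref{hardy} is Hardy's inequality.

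For $v_1$ in \eqref{osc}, note that $\phi$ and $y\pa_\bt\phi$ are locally sums of two terms $\cos(k_j\zeta)$, with amplitudes $O(\eta)$ that vary in $r$ on the scale $W$. Integrate by parts in $r$. Then integrate by parts once more in the term where $v_1$ was not differentiated. The result is bounded by
\[
\int\eta A^\sharp\big(|\na v_1|+W_*^{-2}|v_1|\big),
\]
and we conclude by \eqref{eta} and Hardy's inequality.

For \eqref{wall}, fix $y$ and the azimuth. On the radial segment lying in $\mathcal C$, the function $\phi_r$ is a sum of at most two sinusoids. Their frequencies and the difference of their frequencies are $\sim1$, and the sum of their amplitudes is $\sim\eta$. Hence $\int_I\phi_r^2dr\gtrsim\eta^2$ on each subinterval $I$ whose length is a sufficiently large fixed constant. Poincar\'e's inequality on $I$ gives, for $v=u\cdot\bn$,
\[
\eta^2\int_Iv^2dr\ls\int_I\phi_r^2v^2dr+\eta^2\int_Iv_r^2dr .
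\]
By \eqref{grad}, $\phi_rv=u\cdot\na\phi-u_3\pa_\bt\phi$. Also $|\pa_\bt\phi|\ls1/y$ and $|v_r|\ls|\na u|+|u|/y$. The weight $r$ is comparable to a constant on $I$. Summing over the intervals, integrating, and using Hardy's inequality, we obtain \eqref{wall}.
\end{proof}

\subsection{A sound wave in the horn}

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Fix $f\in C_c^\infty(\frac14,2)$ with $f(\sigma)=\sigma-1$ for $|\sigma-1|\le\frac12$. Put
\[
\psi=\chi_0(y/d)\,m(y)f(\sigma),\qquad Z=r^{-1}(\psi_re_3-\psi_ye_r).
\]
Then $\dive Z=0$ and $|\na^iZ|\ls mW^{-2-i}$. On the support of each term of \eqref{phi}, $\psi$ is a function of $\zeta$. Therefore $Z\cdot\na\phi=Z_3\pa_\bt\phi$.

For $y\ge2B$ the horn is a cone with vertex $-Le_3$. With $D=|x+Le_3|$, a direct computation gives there
\[
Z=\frac{L^2}{B^2}\,f_1(\sigma)\frac{\na D}{D^2},\qquad f_1(\sigma)=\frac{f'(\sigma)}\sigma\Big(1+\frac{B^2\sigma^2}{L^2}\Big)^{3/2}.
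\]
Let $R_0,H_0$ be the values of $R^*,H^*$ at $\phi=0$. Put $z_0=H_0^{-1}R_0$, and let $c=(R_0\cdot z_0/\rho_\infty)^{1/2}$ be the speed of sound. Fix $0\ne\Theta\in C_c^\infty(-1,1)$ and set
\[
G=\Theta\Big(\frac{ct+D-L}L\Big)-\Theta\Big(\frac{ct-D+L}L\Big),\qquad \Gamma=DG_D-G .
\]
Thus $G/D$ is an incoming spherical wave together with its reflection at $D=L$, and $\Gamma=D^2(G/D)_D$. On the time interval $[-T,L/c]$ we define
\[
V^a=(\Pi z_0,u^a),\qquad u^a=\Gamma Z,\qquad \Pi=-\frac{L^2}{c^2B^2}\,\chi_0\Big(\frac y{4B}\Big)f_1(\sigma)\frac{G_t}D .
\]
It is smooth and supported in $\Omega\cap\{y\le cT+2L\}$, and $cT+2L\le L^2$.

\begin{lemm}\label{approx}
Let $V=(z,u)$ solve \eqref{lin} with $F=0$ and $V(-T)=V^a(-T)$. On $[-T,L/c]$,
\[
\|V\|_{L^\infty_tL^2}+\|V\|_{L^2_tX}\ls E^{1/2},\qquad \|V-V^a\|_{L^\infty_tL^2}+\|\na u\|_{L^2_tL^2}\ls\ve E^{1/2}.
\]
\end{lemm}
\begin{proof}
Insert $V^a$ into \eqref{lin}. The viscous and thermal terms are bounded in $X'$ by $C\|\na V^a\|$. The other terms are
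\[
\mathcal R_z=H^*z_0\Pi_t+R^*\dive u^a+u_3^a\,\pa_\bt\phi\;\pa_\phi R^*,\qquad \mathcal R_u=\rho^*u^a_t+(R^*\cdot z_0)\na\Pi .
\]
By Proposition \ref{smooth}, it suffices to prove that $\|V^a(-T)\|^2\ls E$ and
\[
\|\na V^a\|_{L^2_tL^2}+\|\mathcal R\|_{L^1_tL^2+L^2_tX'}\ls\ve E^{1/2}.
\]
We cut $\mathcal R$ at $y=2B$. This is harmless, since \eqref{osc} involves only radial derivatives of $A$.

\emph{The region $y\le2B$.} Here $V^a=0$ unless $|ct|\le2L$. We have $0\le D-L\ls y$, $|\Gamma|\ls1$ and $|\Gamma_t|+|\na\Gamma|\ls1/L$. The function $\Pi$ vanishes for $y\le B$. Since $G_t=O((D-L)/L^2)$, it satisfies $|\Pi_t|+|\na\Pi|\ls1/(B^2L)$. Consequently
\[
|\na V^a|\ls my^{-3},\qquad |u^a_t|+|\dive u^a|+|\Pi_t|+|\na\Pi|\ls my^{-2}/L .
\]
The cross sections have area $O(y^2)$. By \eqref{mh},
\begin{equation}\label{cost}
L\int_{d/4}^{2B}\Big(\frac yd\Big)^\nu\frac{m^2}{y^4}\,dy\ls\ve^2E,
\end{equation}
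which bounds $\|\na V^a\|^2_{L^2_tL^2}$. All terms of $\mathcal R$ other than the one containing $\pa_\bt\phi$ have $L^1_tL^2$ norm at most a constant times
\[
\Big(\int_0^{2B}m^2y^{-2}dy\Big)^{1/2}\ls(K^2/\ell)^{1/2}=\ve E^{1/2}.
\]
In the remaining term write $\pa_\phi R^*={\rm const}+O(\eta)$. Apply \eqref{osc} with $A=u_3^a/y$ to the constant part, and \eqref{hardy} to the rest. Since $\eta+\eta^2y\ls(y/d)^{\nu/2}$, the squared $L^2_tX'$ norm is bounded by \eqref{cost}.

\emph{The region $y\ge2B$.} Here $W\sim BD/L$, and for $i\le1$, $j\le2$,
\[
|\pa_t^i\pa_r^jV^a|\ls\frac{L^{-i}W_*^{-j}}{BW},\qquad |\na V^a|\ls\frac1{W_*BW}.
\]
Each point belongs to the support of $V^a$ for a time $O(L)$. At time $t$ the support has volume $O(W^2L)$ and lies where $D\sim L+c|t|$. In particular $\|V^a(-T)\|^2\ls E$. For functions restricted to this part of the support, we also get
\begin{equation}\label{count}
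\Big\|\frac{\alpha(y)}{BW}\Big\|^2_{L^2_tL^2}\ls E\int_{2B}^{cT+2L}\alpha^2dy,\qquad
\Big\|\frac1{(BW)^2}\Big\|_{L^1_tL^2}\ls E^{1/2}\,\frac{L\log L}{B^2}.
\end{equation}
Taking $\alpha=1/W_*$, we find $\|\na V^a\|^2_{L^2_tL^2}\ls E(L/B^2+T/L^2)\ls\ve^2E$.

The wave equation for $G/D$ gives the exact identities
\[
\dive u^a=-\Pi_t,\qquad c^2\na\Pi=-u^a_t-\frac{L^2}{B^2}\frac{f_1'(\sigma)G_t}{DW}\,\bn .
\]
Hence
\[
\mathcal R_z=(H^*z_0-R^*)\Pi_t+u_3^a\,\pa_\bt\phi\;\pa_\phi R^*,\qquad
\mathcal R_u=\Big(\rho^*-\frac{R^*\cdot z_0}{c^2}\Big)u^a_t+O\Big(\frac1{BW^2}\Big)\bn .
\]
The last term is the force that the walls must carry. It is supported in $\mathcal C$. By \eqref{wall} and \eqref{count}, its squared $L^2_tX'$ norm is at most a constant times
\[
E\int_B^\infty\frac{dy}{\eta^2W^2}\ls E\,(B/d)^{-\nu/2}=o(1)E .
\]
The coefficients of $\Pi_t$ and $u^a_t$ are smooth functions of $\phi$ that vanish at $\phi=0$. So they have the form ${\rm const}\cdot\phi+O(\eta^2)$. As before, $\pa_\phi R^*={\rm const}+O(\eta)$. For the three leading parts use \eqref{osc} and \eqref{count} with $\alpha=\eta(L^{-1}+y^{-1})$. Their squared $L^2_tX'$ norm is $\ls E\sup\eta^2=o(1)E$. By \eqref{eta}, the three remainders are bounded by
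\[
\frac{\eta^2(L^{-1}+y^{-1})}{BW}\ls\frac{L^\nu}{(BW)^2}.
\]
By \eqref{count} and \eqref{scales}, their $L^1_tL^2$ norm is $\ls E^{1/2}L^{\nu-1/3}\log L=o(1)E^{1/2}$. This completes the proof.
\end{proof}

\subsection{Transmission to the smallest scale}

Lemma \ref{approx} does not by itself show that $u$ is large near the tip, because the error there could be as large as $u^a$. We use conservation of mass to tie the flux at the tip to the flux in the throat.

Fix $0\le\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$. Define
\[
\chi_{\rm in}(y)=\chi_0\Big(\frac y{4d}\Big),\qquad \chi_{\rm out}(y)=\chi_0\Big(\frac y{4\ve L}\Big),\qquad
Q=\frac{\chi_{\rm in}-\chi_{\rm out}}h\,\varphi\Big(\frac\zeta h\Big),
\]
and
\[
v_{\rm in}=\frac{\chi'_{\rm in}}h\varphi\Big(\frac\zeta h\Big)e_3,\qquad v_{\rm out}=\frac{\chi'_{\rm out}}h\varphi\Big(\frac\zeta h\Big)e_3 .
\]
These functions are supported in $\mathcal C$, in a thin sheet whose cross sections have area $\sim W^2h/m$.

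\begin{lemm}\label{flux}
Let $\ve$ be small enough and $d\ge d_0(\ve)$. Then the solution in Lemma \ref{approx} satisfies $|\int\rho^*u(t_1)\cdot v_{\rm in}|\gtrsim1$ at some time $|t_1|\le L/c$.
\end{lemm}
\begin{proof}
The first component of \eqref{lin} gives
\begin{equation}\label{mass}
\frac d{dt}\int(H^*z)_1Q=\int\rho^*u\cdot\na Q .
\end{equation}
Let $\tilde\varphi(\tau)=\tau\varphi(\tau)$. Since $\pa_\bt\zeta=0$ and $\zeta_r=m/W$, formula \eqref{grad} gives
\[
\na Q=v_{\rm in}-v_{\rm out}+Q_r\bn-(\pa_rQ_1)e_3,\qquad Q_1=\chi_{\rm in}\frac{h'W}{hm}\,\tilde\varphi\Big(\frac\zeta h\Big).
\]
We estimate the terms of \eqref{mass} in turn.

\emph{The term $\pa_rQ_1$.} The function $Q_1$ is supported in $d\le y\le\ell$, where $r\sim y$. There $|Q_1|\ls1/m$ and $|\pa_rQ_1|\ls1/(hy)$. Also $|\rho^*-\rho_\infty|\ls\eta\ls h/m$ by \eqref{mh}. Write $\rho^*=\rho_\infty+(\rho^*-\rho_\infty)$ and integrate by parts in the first piece only. By Hardy's inequality and \eqref{mh},
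\[
\Big|\int\rho^*u_3\,\pa_rQ_1\Big|\ls\int_{\supp Q_1}\frac1m\Big(|\na u|+\frac{|u|}y\Big)\ls\|\na u\|\Big(\int_d^\ell\frac hm\,\frac{y^2}{m^2}\,dy\Big)^{1/2}\ls B\|\na u\| .
\]

\emph{The term $Q_r\bn$.} Since $|Q_r|\ls m/(h^2W)$, we have
\[
\|Q_r/\eta\|^2\ls\int_d^L\frac{m\,dy}{h^3\eta^2}\ls\frac{B^2}{\ve^8d}+(K\ell)^2+B^2\Big(\frac Bd\Big)^{-\nu/2}=o(1)B^2 .
\]
The three terms come from $[d,\ell]$, $[\ell,K\ell]$ and $[K\ell,L]$. On the first interval the integrand is $\ls\ve^{-8}B^2y^{-2}(y/d)^{11\nu}$, and $11\nu<1$. By \eqref{wall}, it follows that $|\int\rho^*Q_r\,u\cdot\bn|\le o(1)B\|V\|_X$.

\emph{The left side.} Similarly,
\[
\|Q\|^2\ls\int_d^{2\ve L}\frac{W^2}{hm}\,dy\ls\ve^{-4}\Lambda^{5\nu}B^2+\ve LB^2\ls\ve LB^2 .
\]
Since $BE^{1/2}=L^{1/2}$, Lemma \ref{approx} gives $|\int(H^*z)_1Q|\ls\ve^{1/2}L$.

\emph{The flux in the throat.} On the support of $v_{\rm out}$ we have $Z_3=\zeta_r/r$, so $\int Z\cdot v_{\rm out}=2\pi$. Moreover $D-L\ls\ve L$ there, so $\Gamma=2\Theta'(ct/L)+O(\ve)$. Finally $\|v_{\rm out}\|\ls B(\ve L)^{-1/2}$. Hence Lemma \ref{approx} yields
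\[
\int\rho^*u\cdot v_{\rm out}=4\pi\rho_\infty\Theta'(ct/L)+O(\ve^{1/2}).
\]

Now multiply \eqref{mass} by $\Theta'(ct/L)$ and integrate over $|t|\le L/c$, by parts on the left side. By Lemma \ref{approx},
\[
\int_{|t|\le L/c}\big(B\|\na u\|+o(1)B\|V\|_X\big)dt\ls\ve L .
\]
We arrive at
\[
\int_{|t|\le L/c}\Theta'\Big(\frac{ct}L\Big)\Big(\int\rho^*u\cdot v_{\rm in}\Big)dt=\frac{4\pi\rho_\infty L}c\|\Theta'\|^2_{L^2(\R)}+O(\ve^{1/2}L).
\]
For small $\ve$ the right side is $\gtrsim L$, and the lemma follows.
\end{proof}

\noindent\textbf{The proof of Proposition \ref{slow}.}
Fix $\ve$ as in Lemma \ref{flux}. From now on the constants may depend on it. Let $t_*=T+t_1\sim L^2$ and $V_0=(0,v_{\rm in})$. Since $S(t)^*=\mathcal JS(t)\mathcal J$,
\[
1\ls|\langle S(t_*)V^a(-T),V_0\rangle|\ls\|V^a(-T)\|\,\|S(t_*)V_0\|\ls\frac{L^{1/2}}B\|S(t_*)V_0\| .
\]
The field $v_{\rm in}$ is supported in a set of volume $O(d^3)$, on which $h\sim d^{3/2}/B$. So $v_{\rm in}$ and its derivatives up to order three are $O(Bd^{-5/2})$, and
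\[
\|v_{\rm in}\|_{H^3\cap L^q}\ls Bd^{3/q-5/2}.
\]
Normalizing $v_{\rm in}$, we obtain $v_0$ with
\[
\|S(t_*)(0,v_0)\|\gtrsim L^{-1/2}d^{5/2-3/q}.
\]

If $q\le\frac65$, fix $d$ so large that $\|\phi\|_{C^k}\le\epsilon_1$, and let $\Lambda\to\infty$. The right side is then a fixed multiple of $L^{-1/2}\sim t_*^{-1/4}$.

If $q>\frac65$, fix $\Lambda=4$ and let $d\to\infty$. Then $\|\phi\|_{C^k}\to0$ and $d\sim L^{1/2}$. The right side is comparable to $L^{-\frac32(\frac1q-\frac12)}\sim t_*^{-a(q)}$. \qed

\subsection{Slow decay for the nonlinear system}

\begin{lemm}\label{weak}
Let $(\phi_i,U_{0,i})$ satisfy the assumptions of Theorem \ref{thm1} with the same $M$. Suppose that $\phi_i\to\phi$ in $C^4_{\rm loc}$ and $U_{0,i}\rightharpoonup U_0$ in $H^3$. Then the corresponding solutions satisfy $\|U(t)\|\le\liminf\|U_i(t)\|$ for every $t$.
\end{lemm}
\begin{proof}
By Lemma \ref{global} and \eqref{pert}, $U_i$ is bounded in $L^\infty_tH^3$ and $\pa_tU_i$ is bounded in $L^\infty_tH^1$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges in $C([0,t];H^2_{\rm loc})$. The limit is a small $L^\infty_tH^3$ solution with potential $\phi$ and data $U_0$. It equals $U$ by uniqueness, and Fatou's lemma applies.
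\end{proof}

\noindent\textbf{The proof of Theorem \ref{thm2}.}
Write $a=a(q)$. Choose $\delta_1$ so that Theorem \ref{thm1} and \eqref{quad} hold uniformly on $\mathcal Z$. By Lemma \ref{weak}, the sets
\[
\mathcal Z_j=\big\{(\phi,U_0)\in\mathcal Z:\ \omega(t)t^a\|U(t)\|\le j\ \text{ for all }t\ge j\big\}
\]
are closed. Their union is the set where the upper limit in the theorem is finite. By Baire's theorem, it suffices to show that each $\mathcal Z_j$ has empty interior in $\mathcal Z$.

Suppose not. Then $\mathcal Z_j$ contains all pairs whose two components lie within some distance $\epsilon_1\le\delta_1$ of those of a pair $(\phi_1,U_1)$. Let $c_*$ be given by Proposition \ref{slow}, and fix $\epsilon_2\le\epsilon_1$ much smaller than $c_*$. Take $\phi,v_0,t_*$ from that proposition with $t_*\ge\max\{j,32\}$, and put $U_0=(0,\epsilon_2v_0,0)$. The corresponding $V_0$ is exactly $(0,\epsilon_2v_0)$. So by \eqref{quad}, the solution for $(\phi,U_0)$ satisfies
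\begin{equation}\label{low}
\|U(t_*)\|\gtrsim\|V(t_*)\|\ge(c_*\epsilon_2-C\epsilon_2^2)\,t_*^{-a}\ge\tfrac12c_*\epsilon_2\,t_*^{-a}.
\end{equation}

On the other hand, let $|x_i|\to\infty$. The pairs
\[
\big(\phi_1+\phi(\cdot-x_i),\ U_1+U_0(\cdot-x_i)\big)
\]
belong to $\mathcal Z_j$, and $\mathcal Z_j$ is invariant under translations. After translation by $-x_i$, they converge to $(\phi,U_0)$ in the sense of Lemma \ref{weak}, because $\phi_1\in C_0^k$ and $U_1\in H^3$. Hence $\omega(t_*)t_*^a\|U(t_*)\|\le j$.

With \eqref{low}, this gives $\omega(t_*)\ls j/(c_*\epsilon_2)$. The right side is fixed, while $t_*$ can be taken arbitrarily large. This contradicts $\omega(t)\to\infty$ and completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{DL} R. Dautray, J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 5, Springer, 1992.
\bibitem{De} K. Deckelnick, Decay estimates for the compressible Navier--Stokes equations in unbounded domains, Math. Z. 209 (1992), 115--130.
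\bibitem{Dg} N. Deguchi, On the stability of stationary compressible Navier--Stokes flows in 3D, Math. Ann. 390 (2024).
\bibitem{DLUY} R. Duan, H. Liu, S. Ukai, T. Yang, Optimal $L^p$--$L^q$ convergence rates for the compressible Navier--Stokes equations with potential force, J. Differential Equations 238 (2007), 220--233.
\bibitem{DUYZ} R. Duan, S. Ukai, T. Yang, H. Zhao, Optimal convergence rates for the compressible Navier--Stokes equations with potential forces, Math. Models Methods Appl. Sci. 17 (2007), 737--758.
\bibitem{GLY} J. Gao, M. Li, Z.-A. Yao, Optimal decay of full compressible Navier--Stokes equations with potential force, arXiv:2201.08939.
\bibitem{GW} Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, Comm. Partial Differential Equations 37 (2012), 2165--2208.
\bibitem{HZ} D. Hoff, K. Zumbrun, Multi-dimensional diffusion waves for the Navier--Stokes equations of compressible flow, Indiana Univ. Math. J. 44 (1995), 603--676.
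\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.
\bibitem{KS} S. Kawashima, Y. Shizuta, On the normal form of the symmetric hyperbolic-parabolic systems associated with the conservation laws, Tohoku Math. J. 40 (1988), 449--464.
\bibitem{LM} J. Li, A. Matsumura, On the Navier--Stokes equations for three-dimensional compressible barotropic flow subject to large external potential forces with discontinuous initial data, J. Math. Pures Appl. 95 (2011), 495--512.
\bibitem{LZZ} J. Li, J. Zhang, J. Zhao, On the global motion of viscous compressible barotropic flows subject to large external potential forces and vacuum, SIAM J. Math. Anal. 47 (2015), 1121--1153.
\bibitem{MN79} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of compressible viscous and heat-conductive fluids, Proc. Japan Acad. Ser. A 55 (1979), 337--342.
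\bibitem{MN80} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.
\bibitem{MN83} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983), 445--464.
\bibitem{MP} A. Matsumura, M. Padula, Stability of stationary flow of compressible fluids subject to large external potential forces, Stab. Appl. Anal. Contin. Media 2 (1992), 183--202.
\bibitem{NWZ} J. Ni, L. Wang, Z. Zhang, Compressible Navier--Stokes equations with a potential force: global well-posedness and optimal time-decay rates for arbitrarily large $L^2$ initial data, arXiv:2608.00465.
\bibitem{Po} G. Ponce, Global existence of small solutions to a class of nonlinear evolution equations, Nonlinear Anal. 9 (1985), 399--418.
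\bibitem{ST} Y. Shibata, K. Tanaka, Rate of convergence of non-stationary flow to the steady flow of compressible viscous fluid, Comput. Math. Appl. 53 (2007), 605--623.
\bibitem{SX} X. Song, C. Xiong, Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces, arXiv:2610.35320.
\bibitem{Zu} K. Zumbrun, Stability of large-amplitude shock waves of compressible Navier--Stokes equations, in \emph{Handbook of Mathematical Fluid Dynamics}, Vol. III, North-Holland, 2004, 311--533.
\end{thebibliography}

\end{document}
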